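\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Gross--Pitaevskii corner layer by comparison]{The corner layer of the Gross--Pitaevskii ground state in the Thomas--Fermi limit: a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ground state of a Gross--Pitaevskii energy with a general trapping potential, under the unit mass constraint, in the Thomas--Fermi limit. Karali and Sourdis proved that its corner layer is described by the Hastings--McLeod solution of the Painlev\'e--II equation. They obtained precise error bounds, a lower bound for the linearized potential, and expansions of the Lagrange multiplier and the energy. We give a short proof of their entire theorem. A single formula approximates the ground state in the whole plane, and adding or subtracting an explicit weight turns it into an upper or a lower solution. No matching, linear theory, fixed point argument or gradient estimate is needed.
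\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
For small $\eps>0$, we study the minimization of
\[
G_\eps(u)=\int_{\R^2}\Big\{\frac12|\nabla u|^2+\frac{1}{4\eps^2}|u|^4+\frac{1}{2\eps^2}W(y)|u|^2\Big\}\,dy
\]
over the set $\mathcal H$ of $u\in W^{1,2}(\R^2;\mathbb C)$ with $\int W|u|^2<\infty$ and $\int|u|^2=1$. The potential $W\in C^1(\R^2)$ is nonnegative and, for some $p\ge2$ and $C>1$,
\begin{equation}\label{growth}
C^{-1}|y|^p\le W(y)\le C|y|^p\quad\text{if } |y|\ge C.
\end{equation}
Define $\lambda_0$ by $\int_{\R^2}(\lambda_0-W)^+=1$. As in \cite{KS}, the set $\D_0=\{W<\lambda_0\}$ is assumed to be a bounded, simply connected, smooth domain containing the origin, and the outward normal derivative of $W$ is assumed to be positive on $\partial\D_0$. We also make explicit two conditions that are used tacitly in \cite{KS} (see Remark \ref{remhyp}):
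\begin{equation}\label{tacit}
W \text{ is } C^2 \text{ in a neighborhood of }\overline{\D_0},\qquad W>\lambda_0\ \text{ outside }\overline{\D_0}.
\end{equation}

Up to a constant phase, $G_\eps$ has a unique minimizer $\eta_\eps>0$ in $\mathcal H$, the \emph{ground state} (see \cite{IM,LSY}). It is a classical solution of
\begin{equation}\label{EL}
-\eps^2\Delta\eta_\eps+\eta_\eps(\eta_\eps^2+W-\lambda_\eps)=0\ \text{ in }\R^2,\qquad \eta_\eps\to0\ \text{ as }|y|\to\infty,
\end{equation}
where $\eps^{-2}\lambda_\eps$ is the Lagrange multiplier. As $\eps\to0$, it approaches the Thomas--Fermi profile $\sqrt{(\lambda_0-W)^+}$, whose gradient blows up at $\partial\D_0$. The problem is to describe the \emph{corner layer}, of width $\eps^{2/3}$, in which this singularity is smoothed out.

\subsection{Motivation and known results}
The ground state models a trapped Bose--Einstein condensate at rest. Its behavior near $\partial\D_0$ matters when one looks for vortices in the low density region of a rotating condensate \cite{A,AJR}. The Painlev\'e--II description of the layer was derived formally in the physics literature, see \cite{DPS}. Upper and lower solutions were used in \cite{AAB,IM} to bound $\eta_\eps$ on either side of the layer, but they did not identify its profile. For the radial harmonic trap, Gallo and Pelinovsky \cite{GP} justified the Painlev\'e--II approximation to all orders, and Gallo \cite{G} expanded the energy.

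General potentials were treated by Karali and Sourdis \cite{KS}, whose proof is the only one we know of. They glue an inner solution to a modified outer solution, invert the linearized operator in weighted spaces, and obtain an exact solution by contraction. They then show that this solution is positive and identify it with $\eta_\eps$ by a uniqueness theorem. The argument also takes as input an a priori estimate for $\lambda_\eps$ and an inequality for the Painlev\'e transcendent from \cite{GP}. It was extended to two-component condensates in \cite{ANS}. Our purpose is to show that, for the scalar problem, a direct comparison gives the same theorem.

\subsection{Statement of the main result}
Let $V$ be the \emph{Hastings--McLeod solution} \cite{HM}, that is, the unique solution of
\begin{equation}\label{PII}
V''=V(V^2+x)\ \text{ in }\R,\qquad V-\sqrt{-x}\to0\ \text{ as }x\to-\infty,\qquad V\to0\ \text{ as }x\to\infty.
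\end{equation}
We will see that $\lambda_\eps$ is close to $\lambda_0$ for small $\eps$, so that $\D_\eps=\{W<\lambda_\eps\}$ is bounded by a simple closed curve $\Gamma_\eps$. Let $\gamma_\eps(\theta)$, $0\le\theta<\ell_\eps$, parametrize it by arc length, and let $\nu_\eps(\theta)$ be the outward unit normal. Near $\Gamma_\eps$ we use the coordinates $(t,\theta)$ given by $y=\gamma_\eps(\theta)+t\nu_\eps(\theta)$, and we put
\[
\beta_\eps(\theta)=W_t(0,\theta)^{1/3}=|\nabla W(\gamma_\eps(\theta))|^{1/3}.
\]
The same notation with $\eps=0$ refers to $\partial\D_0$. The following is Theorem 1.1 of \cite{KS}.

\begin{thm}\label{main}
There are constants $c,C,d>0$ such that the following hold for all sufficiently small $\eps>0$. In the corner layer,
\begin{equation}\label{T1}
\Big|\eta_\eps-\eps^{\frac13}\beta_\eps(\theta)V\Big(\beta_\eps(\theta)\frac{t}{\eps^{2/3}}\Big)\Big|\le
\begin{cases}
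C(\eps+|t|^{3/2}), & -d\le t\le0,\\
C\eps\exp(-c\eps^{-2/3}t), & 0\le t\le d.
\end{cases}
\end{equation}
Inside the condensate,
\begin{equation}\label{T2}
\big|\eta_\eps-\sqrt{\lambda_\eps-W}\big|\le
\begin{cases}
C\eps^2|t|^{-5/2}, & -d\le t<0,\\
C\eps^2, & \text{elsewhere in }\D_\eps,
\end{cases}
\end{equation}
while outside of it,
\begin{equation}\label{T3}
0<\eta_\eps\le C\eps^{\frac13}\exp\{-c\eps^{-\frac23}\dist(y,\partial\D_0)\}\quad\text{in }\R^2\setminus\D_\eps.
\end{equation}
The potential of the linearized operator obeys
\begin{equation}\label{T4}
3\eta_\eps^2+W-\lambda_\eps\ge
\begin{cases}
c\eps^{2/3}+c|t|, & |t|\le d,\\
c+c|y|^p, & \text{elsewhere in }\R^2.
\end{cases}
\end{equation}
Finally,
\begin{equation}\label{T5}
\lambda_\eps-\lambda_0=\Oh(\eps^2|\ln\eps|)
\end{equation}
and, with $A=\lambda_0-W$,
\begin{equation}\label{T6}
G_\eps(\eta_\eps)=\Big(\frac{\lambda_0}{2}-\frac14\int_{\R^2}(A^+)^2dy\Big)\eps^{-2}
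+\frac1{12}\Big(\int_0^{\ell_0}\beta_0^3\,d\theta\Big)|\ln\eps|+\Oh(1).
\end{equation}
\end{thm}

\begin{rem}\label{remhyp}
Only $W\in C^1$ is listed among the hypotheses of \cite{KS}. However, the proof there differentiates $\beta_\eps$ twice, takes the Laplacian of $\sqrt{\lambda_\eps-W}$ inside the condensate, and uses that $W>\lambda_\eps$ outside it. Thus \eqref{tacit} asks for less than is used there. Neither half of \eqref{tacit} can simply be dropped. Indeed, \eqref{EL} and \eqref{T2} bound $\Delta\eta_\eps$ uniformly on compact subsets of $\D_0$, which forces $\Delta\sqrt A$, and hence $\Delta W$, to be locally bounded in $\D_0$. Moreover, at a point outside $\overline{\D_0}$ where $W=\lambda_0$, relations \eqref{T3} and \eqref{T5} would contradict \eqref{T4}.
\end{rem}

\subsection{Outline of the proof and structure of the paper}
For \emph{any} $k>0$, the quantity $\sqrt k\,V((W-\lambda)/k)$ is close to $\sqrt{(\lambda-W)^+}$ wherever $|W-\lambda|\gg k$. It also has the correct layer profile if $k=(\eps|\nabla W|)^{2/3}$ on the curve $\{W=\lambda\}$. We therefore let $k$ depend on $y$ and use this one expression, called $U$, in the whole plane, so that there is nothing to match. The proof has three steps.
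\begin{enumerate}
\item[(i)] The error left by $U$ in the equation is computed exactly (Subsection \ref{secap}).
\item[(ii)] For an explicit weight $\psi$, the functions $U\pm\psi$ are upper and lower solutions. This locates $\lambda_\eps$ and gives $|\eta_\eps-U|\le\psi$ (Subsection \ref{seccomp}).
\item[(iii)] All assertions of the theorem are read off from this inequality (Subsection \ref{secproof}).
\end{enumerate}
Section \ref{secnot} fixes the notation, and Subsections \ref{secHM} and \ref{secsetup} contain the preliminaries. Apart from the existence of $\eta_\eps$ and \eqref{EL}, the only results we quote are the classical properties \eqref{HM1}--\eqref{HM2} of $V$.

Several ingredients have precedents. The potential serves as the independent variable in \cite{GP} for $W=|y|^2$, where $k$ is constant, and a formal uniform mapping to Painlev\'e--II in one dimension appears in \cite{WK}. The comparison of solutions through their quotient is in the spirit of Brezis and Oswald \cite{BO}. The decay rates of $\psi$, the cancellation \eqref{zero} and the identity \eqref{energyid} all occur in \cite{KS}. Inequality \eqref{pos} is due to \cite{GP}, and other proofs were given by Hastings (see \cite[Appendix A]{GKSV}) and by Duits and Holcomb \cite{DH}. As in \cite{DH}, we show that a solution violating it would be too steep to remain positive; here one application of Taylor's formula suffices.

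\section{Notation}\label{secnot}
We write
\[
h=\eps^{2/3},\qquad \jb{x}=1+|x|,\qquad x^\pm=\max\{\pm x,0\}.
\]
The parameter $\eps$ is always sufficiently small. The positive constants $c,C$, and those implied by $\Oh(\cdot)$, may change from line to line. They depend neither on $\eps$ nor on the parameter $\lambda$ introduced below. The relation $f\asymp g$ means $cg\le f\le Cg$. Integrals without a domain are taken over $\R^2$.

\section{Proof of the main result}

\subsection{The Hastings--McLeod solution}\label{secHM}
The function $q=V/\sqrt2$ solves the standard form $q''=xq+2q^3$ of the Painlev\'e--II equation. By \cite{HM} and \cite[Theorem 11.7 and (11.5.32)]{FIKN},
\begin{gather}
V>0,\quad V'<0\ \text{ in }\R,\qquad V(x)\sim\sqrt2\,\mathrm{Ai}(x)\ \text{ as }x\to\infty,\label{HM1}\\
V(x)=|x|^{1/2}-\tfrac18|x|^{-5/2}+\Oh(|x|^{-11/2})\ \text{ as }x\to-\infty.\label{HM2}
\end{gather}
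We will also use the functions
\[
Z=V-2xV',\qquad m=V^2-x^-.
\]

\begin{pro}\label{proV}
As $x\to\infty$, the functions $V,V',V''$ decay faster than any exponential. As $x\to-\infty$,
\begin{equation}\label{asy}
\begin{gathered}
V'=\Oh(|x|^{-1/2}),\qquad V''=\Oh(|x|^{-3/2}),\qquad Z=\Oh(|x|^{-5/2}),\\
m=-\tfrac14x^{-2}+\Oh(|x|^{-5}),\qquad m'=\Oh(|x|^{-3}).
\end{gathered}
\end{equation}
Furthermore,
\begin{gather}
\int_{-\infty}^{\infty}m\,dx=0,\label{zero}\\
3V^2(x)+x\ge c\jb{x},\quad x\in\R.\label{pos}
\end{gather}
\end{pro}

\begin{proof}
The first assertion follows from \eqref{HM1}, the equation, and one integration. For $x<0$ put $r=V-|x|^{1/2}$. Squaring \eqref{HM2} gives the expansion of $m$, and then $V''=Vm=-\frac14|x|^{-3/2}+\Oh(|x|^{-9/2})$. Hence $r''=\Oh(|x|^{-9/2})$. Since $r\to0$, integration gives $r'=\Oh(|x|^{-7/2})$. The rest of \eqref{asy} follows from $Z=r-2xr'$ and $m=2|x|^{1/2}r+r^2$.

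The function $H=(V')^2-\frac12V^4-xV^2-\frac12(x^-)^2$ satisfies $H'=-m$, and equals $(V')^2-\frac12m^2$ for $x<0$. It thus vanishes at $\pm\infty$, which proves \eqref{zero}.

Since $3V^2+x\asymp|x|$ for large $|x|$, for \eqref{pos} it suffices to show that the minimum of $3V^2+x$ is positive. Suppose that it is nonpositive and attained at $x_0$, and let $L=6V^2(x_0)$. Then $x_0\le-L/2$, and $6VV'+1=0$ at $x_0$, which means that $V(x_0)+LV'(x_0)=0$. As $V$ is positive and decreasing, for $\tau\ge0$ we have $V^2(x_0+\tau)+x_0+\tau\le\tau-L/3$, and so
\[
V''(x_0+\tau)\le(\tau-L/3)\,V(x_0+\tau)\le(\tau-L/3)\,V(x_0+L/3).
\]
Taylor's formula now gives
\[
V(x_0+L)=\int_0^L(L-\tau)V''(x_0+\tau)\,d\tau\le V(x_0+L/3)\int_0^L(L-\tau)(\tau-L/3)\,d\tau=0,
\]
which contradicts $V>0$.
\end{proof}

\subsection{Setup}\label{secsetup}
We first tame the potential at infinity. Let $0\le\chi\le1$ be a smooth cutoff, equal to $1$ near $\overline{\D_0}$ and compactly supported in the open set where $W$ is $C^2$. By \eqref{growth} and \eqref{tacit}, for a small fixed $\sigma>0$,
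\[
\Wt:=\chi W+(1-\chi)\big(\lambda_0+\sigma\sqrt{1+|y|^2}\big)\le W.
\]
The function $\Wt$ is $C^2$ with bounded first and second derivatives, and $\Wt>\lambda_0$ outside $\overline{\D_0}$. Since $\nabla W\ne0$ on $\partial\D_0$, we can fix $\delta,\mu>0$ such that
\begin{equation}\label{delta}
\Wt=W\ \text{ on }\{\Wt\le\lambda_0+2\delta\},\qquad|\nabla\Wt|\ge\mu\ \text{ on }\{|\Wt-\lambda_0|\le2\delta\}.
\end{equation}

From now on $\lambda$ is a parameter with $|\lambda-\lambda_0|\le\delta$. The set $\{W<\lambda\}=\{\Wt<\lambda\}$ is bounded by the simple closed $C^2$ curve $\{W=\lambda\}$. By \eqref{delta}, these curves have bounded length and curvature, and tubular neighborhoods of a uniform width. Moreover,
\begin{equation}\label{dist}
|\Wt(y)-\lambda|\asymp\dist(y,\{W=\lambda\}),\quad y\in\R^2.
\end{equation}
Here the upper bound holds because $\Wt$ is Lipschitz. The lower bound follows by moving along the gradient lines where $|\Wt-\lambda|\le\delta$, and from the linear growth of $\Wt$ elsewhere.

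The function $b_0=\max\{|\nabla\Wt|,\mu\}^{1/3}$ is bounded and Lipschitz. Let $b$ be its convolution with a standard mollifier at scale $h$. Then
\begin{equation}\label{b}
b\asymp1,\qquad|b-b_0|\le Ch,\qquad|\nabla b|\le C,\qquad|\Delta b|\le C/h.
\end{equation}

\subsection{The approximate solution}\label{secap}
We define, in all of $\R^2$,
\begin{equation}\label{U}
s=\frac{\Wt-\lambda}{h},\qquad X=\frac{s}{b^2},\qquad U=h^{1/2}\,b\,V(X),
\end{equation}
and we set
\[
\N(u)=-\eps^2\Delta u+u(u^2+\Wt-\lambda),\qquad Q=3U^2+\Wt-\lambda.
\]
We also fix a smooth function $g>0$ on $\R$ with
\[
g(s)=|s|^{-3/2}\ \text{ for }s\le-1,\qquad g(s)=e^{-s}\ \text{ for }s\ge1,
\]
and note that $|g'|+|g''|\le Cg$.

\begin{pro}\label{proap}
In $\R^2$ we have
\begin{equation}\label{res}
Q\ge ch\jb{s},\qquad|\N(U)|\le Ch^{5/2}\jb{s}g(s).
\end{equation}
\end{pro}

\begin{proof}
Since $Q=hb^2(3V^2(X)+X)$, the first bound follows from \eqref{pos}. Below, $V$, $Z$ and their derivatives are evaluated at $X$. By \eqref{PII},
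\[
U(U^2+\Wt-\lambda)=h^{3/2}b^3V''.
\]
From $\nabla X=h^{-1}b^{-2}\nabla\Wt-2Xb^{-1}\nabla b$ we get
\[
\nabla U=h^{-1/2}b^{-1}V'\,\nabla\Wt+h^{1/2}Z\,\nabla b.
\]
Taking the divergence, and using $\eps^2=h^3$ and $Z'=-V'-2XV''$, we obtain
\begin{equation}\label{exact}
-\frac{\N(U)}{h^{5/2}}=\frac{|\nabla\Wt|^2-b^6}{hb^3}\,V''+\frac{\Delta\Wt}{b}\,V'
+2\Big(\frac{\nabla b\cdot\nabla\Wt}{b^2}-\frac{hX|\nabla b|^2}{b}\Big)Z'+h\Delta b\,Z.
\end{equation}
We claim that $\big||\nabla\Wt|^2-b^6\big|\le Ch\jb{s}$. If $h|s|\le\delta$, then $|\nabla\Wt|^2=b_0^6$ by \eqref{delta}, and \eqref{b} applies. If $h|s|>\delta$, it is enough that the left side is bounded. Consequently, the right side of \eqref{exact} is at most
\[
C\jb{hs}\big(\jb{s}|V''|+|V'|\big)+C|Z|
\]
in absolute value. For $s\le0$ the quantity $hs=\Wt-\lambda$ is bounded, and \eqref{asy} gives the bound $C\jb{s}^{-1/2}$. For $s\ge0$, the rapid decay of $V,V',V''$ gives the bound $Ce^{-s}$.
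\end{proof}

\subsection{Upper and lower solutions}\label{seccomp}

\begin{pro}\label{procomp}
There are constants $K>0$ and $0<\kappa\le1$ such that, with
\[
\psi=Kh^{3/2}g(\kappa s),
\]
the following holds for small $\eps$ and all $|\lambda-\lambda_0|\le\delta$. If $\lambda_\eps\le\lambda$, then $\eta_\eps\le U+\psi$ in $\R^2$. If $\lambda_\eps\ge\lambda$, then $\eta_\eps\ge U-\psi$ in $\R^2$.
\end{pro}

\begin{proof}
We choose first $\kappa$, then $K$, and then $\eps$. Since $|\nabla s|+|\Delta s|\le C/h$, we have $\eps^2|\Delta\psi|\le C\kappa h\psi$, with $C$ independent of $\kappa$ and $K$. By \eqref{res}, we can fix $\kappa$ so that $\eps^2|\Delta\psi|\le\frac14Q\psi$. Since $g(s)\le Cg(\kappa s)$, again by \eqref{res}, we can then fix $K$ so that $|\N(U)|\le\frac14Q\psi$. Finally,
\begin{equation}\label{sizes}
U\le Ch^{1/2}\jb{s}^{1/2},\qquad\psi\le Ch^{3/2}\jb{s}^{-3/2},
\end{equation}
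so that $3U\psi\le Ch^2\le\frac14Q$ for small $\eps$. Expanding the cube, we find
\begin{equation}\label{barrier}
\pm\N(U\pm\psi)=\pm\N(U)-\eps^2\Delta\psi+(Q\pm3U\psi+\psi^2)\psi\ge\tfrac14Q\psi>0.
\end{equation}
On the other hand, by \eqref{EL},
\begin{equation}\label{Neta}
\N(\eta_\eps)=(\Wt-W+\lambda_\eps-\lambda)\,\eta_\eps.
\end{equation}

Let $\lambda_\eps\le\lambda$, so that $\N(\eta_\eps)\le0$. If $\eta_\eps-(U+\psi)$ is positive somewhere, then it has a positive maximum, because $\eta_\eps\to0$ at infinity. The map $u\mapsto u(u^2+\Wt-\lambda)$ is increasing for $u\ge U$, as its derivative is at least $Q$ there. Hence $\N(\eta_\eps)\ge\N(U+\psi)>0$ at the maximum point, a contradiction.

Let $\lambda_\eps\ge\lambda$. Where $s\ge\delta/h$, we have $U\le Ch^{1/2}e^{-2s}<\psi$ for small $\eps$. Thus $U-\psi$ can be positive only in the compact set $\{\Wt\le\lambda+\delta\}$. On this set $\Wt=W$, so $\N(\eta_\eps)\ge0$ by \eqref{Neta}. If the assertion fails, then $(U-\psi)/\eta_\eps$ attains a maximum $M>1$ at a point of this set. At that point $M\eta_\eps$ touches $U-\psi$ from above, and therefore
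\[
\N(U-\psi)\ge\N(M\eta_\eps)=M\N(\eta_\eps)+(M^3-M)\eta_\eps^3>0.
\]
This contradicts \eqref{barrier}.
\end{proof}

\begin{cor}\label{corkey}
For small $\eps$ we have $|\lambda_\eps-\lambda_0|<\delta$ and, with the choice $\lambda=\lambda_\eps$,
\begin{equation}\label{key}
|\eta_\eps-U|\le\psi\quad\text{in }\R^2.
\end{equation}
\end{cor}

\begin{proof}
For fixed $\lambda$, the functions $U\pm\psi$ converge to $\sqrt{(\lambda-W)^+}$ as $\eps\to0$, because $V(x)-\sqrt{x^-}$ is bounded. They are dominated by $Ce^{-c|y|}$, so the convergence holds in $L^2$. Recall that $\int\eta_\eps^2=1$. If $\lambda_\eps\le\lambda_0-\delta$ along a sequence $\eps\to0$, Proposition \ref{procomp} with $\lambda=\lambda_0-\delta$ yields $1\le\int(\lambda_0-\delta-W)^+$. If $\lambda_\eps\ge\lambda_0+\delta$ along a sequence, it yields $1\ge\int(\lambda_0+\delta-W)^+$. Both contradict the definition of $\lambda_0$. We may therefore take $\lambda=\lambda_\eps$, for which both conclusions of the proposition hold.
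\end{proof}

\subsection{Proof of the main theorem}\label{secproof}
We take $\lambda=\lambda_\eps$, write $a=\lambda_\eps-W$, and drop the index $\eps$ from $\eta_\eps$ and $\beta_\eps$. By \eqref{key} and \eqref{sizes},
\begin{gather}
|\eta^2-U^2|\le\psi(2U+\psi)\le Ch^2\jb{s}^{-1}\quad\text{in }\R^2,\label{squares}\\
\eta\le U+\psi\le Ch^{1/2}e^{-\kappa s}\quad\text{in }\R^2\setminus\D_\eps=\{s\ge0\}.\label{outside}
\end{gather}

\medskip
\noindent\emph{Step 1: the corner layer.}
Consider the strip $\Sigma=\{|t|\le d\}$, with $d$ small and fixed, and put $x=\beta(\theta)t/h$, so that $h\jb{x}\asymp h+|t|$. In $\Sigma$ we have $\Wt=W$ and
\[
W-\lambda_\eps=\beta^3t\,(1+\Oh(t)).
\]
Since $b_0$ is Lipschitz and equals $\beta$ on $\Gamma_\eps$, it follows from \eqref{b} and \eqref{U} that
\begin{equation}\label{freeze}
b=\beta+\Oh(h\jb{x}),\qquad X=x\big(1+\Oh(h\jb{x})\big).
\end{equation}
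For small $d$ and $\eps$, the number $X$ thus lies in the interval $I_x$ with endpoints $x/2$ and $2x$. In particular, $s$ has the sign of $x$, and $|s|\asymp|x|$. By the mean value theorem and Proposition \ref{proV},
\[
|U-h^{1/2}\beta V(x)|\le Ch^{3/2}\max_{I_x}\big(\jb{x}V+\jb{x}^2|V'|\big)\le
\begin{cases}
Ch^{3/2}\jb{x}^{3/2}, & x\le0,\\
Ch^{3/2}e^{-x}, & x\ge0.
\end{cases}
\]
Together with \eqref{key} and $h^{3/2}=\eps$, this proves \eqref{T1}.

\medskip
\noindent\emph{Step 2: the interior.}
In $\D_\eps$ we have $s=-a/h$ and $h^{1/2}b|X|^{1/2}=\sqrt a$. By \eqref{HM2}, the bound $|V(X)-|X|^{1/2}|\le C|X|^{-5/2}$ holds for all $X<0$. Hence, by \eqref{key} and \eqref{sizes},
\[
|\eta-\sqrt a|\le Ch^{1/2}|s|^{-5/2}+Ch^{3/2}|s|^{-3/2}\le C\eps^2a^{-5/2}.
\]
In view of \eqref{dist}, this is \eqref{T2}.

\medskip
\noindent\emph{Step 3: the linearized potential.}
By \eqref{res} and \eqref{squares},
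\[
3\eta^2+W-\lambda_\eps=Q+3(\eta^2-U^2)+(W-\Wt)\ge c\big(h+|\Wt-\lambda_\eps|\big)+(W-\Wt).
\]
As $W\ge\Wt$, the right side is at least $c(h+\dist(y,\Gamma_\eps))$, by \eqref{dist}. It is also at least $c|W-\lambda_\eps|$. Recalling \eqref{growth}, we obtain \eqref{T4}.

\medskip
\noindent\emph{Step 4: three integrals.}
Let $\rho=\eta^2-a^+$. By \eqref{U}, we have $U^2-a^+=hb^2m(X)$. Proposition \ref{proV} gives $|m|\le C\jb{x}^{-2}$ and $|m'|\le C\jb{x}^{-3}$ for $x\ne0$. So \eqref{squares} and \eqref{freeze} show that, in $\Sigma$,
\[
\rho=h\beta^2m(x)+\Oh(h^2\jb{x}^{-1})=\Oh(h\jb{x}^{-2}),\qquad a^+=h\beta^2x^-+\Oh(h^2x^2).
\]
The strip is described by $|x|\le R:=\beta d/h$, and its area element is
\[
dy=h\beta^{-1}\big(1+\Oh(hx)\big)\,dx\,d\theta.
\]
Outside $\Sigma$ we have $|\rho|\le C\eps^2e^{-|y|}$, by \eqref{T2}, \eqref{outside} and \eqref{dist}. That region therefore contributes $\Oh(\eps^2)$ to each integral below. Using $h^3=\eps^2$, we find
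\begin{align}
\int\rho^2&=\Oh(\eps^2),\label{I1}\\
\int\rho&=h^2\int_0^{\ell_\eps}\beta\int_{-R}^{R}m\,dx\,d\theta+\Oh(h^3|\ln h|)=\Oh(\eps^2|\ln\eps|),\label{I2}\\
\int a^+\rho&=h^3\int_0^{\ell_\eps}\beta^3\int_{-R}^{0}|x|m\,dx\,d\theta+\Oh(h^3)\notag\\
&=-\frac{\eps^2|\ln\eps|}{6}\int_0^{\ell_\eps}\beta^3d\theta+\Oh(\eps^2).\label{I3}
\end{align}
In \eqref{I2} we used \eqref{zero}, which gives $\int_{-R}^Rm\,dx=\Oh(h)$. In \eqref{I3} we used \eqref{asy}, which gives $\int_{-R}^0|x|m\,dx=-\frac14\ln R+\Oh(1)$, together with $\ln R=\frac23|\ln\eps|+\Oh(1)$.

\medskip
\noindent\emph{Step 5: the multiplier and the exterior.}
For $|\lambda-\lambda_0|\le\delta$, the function
\[
\E(\lambda)=\frac\lambda2-\frac14\int\big((\lambda-W)^+\big)^2
\]
satisfies
\[
2\E'(\lambda)=1-\int(\lambda-W)^+,\qquad-2\E''(\lambda)=|\{W<\lambda\}|\asymp1.
\]
Now $\E'(\lambda_0)=0$, while $2\E'(\lambda_\eps)=\int\rho$ by the mass constraint. So \eqref{T5} follows from \eqref{I2}. In turn, \eqref{dist} with $\lambda=\lambda_0$ and \eqref{T5} give
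\[
\dist(y,\partial\D_0)\le C|\Wt-\lambda_0|\le Ch(|s|+1),
\]
and \eqref{T3} follows from \eqref{outside}.

\medskip
\noindent\emph{Step 6: the energy.}
Testing \eqref{EL} with $\eta$, we get
\begin{equation}\label{energyid}
\eps^2G_\eps(\eta)=\frac{\lambda_\eps}{2}-\frac14\int\eta^4.
\end{equation}
Substituting $\eta^2=a^++\rho$ and using \eqref{I1} and \eqref{I3}, we arrive at
\[
\eps^2G_\eps(\eta)=\E(\lambda_\eps)-\frac12\int a^+\rho-\frac14\int\rho^2
=\E(\lambda_\eps)+\frac{\eps^2|\ln\eps|}{12}\int_0^{\ell_\eps}\beta^3d\theta+\Oh(\eps^2).
\]
Since $\E'(\lambda_0)=0$, we have $\E(\lambda_\eps)=\E(\lambda_0)+\Oh(|\lambda_\eps-\lambda_0|^2)$. By the divergence theorem,
\[
\int_0^{\ell_\eps}\beta^3d\theta=\int_{\D_\eps}\Delta W\,dy=\int_0^{\ell_0}\beta_0^3\,d\theta+\Oh(|\lambda_\eps-\lambda_0|).
\]
With \eqref{T5}, these relations give \eqref{T6}, and Theorem \ref{main} is proved.\qed

\begin{rem}
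The argument depends on the scalar maximum principle. It does not replace the perturbation method of \cite{KS,ANS} for sign changing solutions, or for systems without a comparison principle.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A} A. Aftalion, \emph{Vortices in Bose--Einstein Condensates}, Birkh\"auser, Boston, 2006.

\bibitem{AAB} A. Aftalion, S. Alama and L. Bronsard, Giant vortex and the breakdown of strong pinning in a rotating Bose--Einstein condensate, \emph{Arch. Ration. Mech. Anal.} \textbf{178} (2005), 247--286.

\bibitem{AJR} A. Aftalion, R. L. Jerrard and J. Royo-Letelier, Non-existence of vortices in the small density region of a condensate, \emph{J. Funct. Anal.} \textbf{260} (2011), 2387--2406.

\bibitem{ANS} A. Aftalion, B. Noris and C. Sourdis, Thomas--Fermi approximation for coexisting two component Bose--Einstein condensates and nonexistence of vortices for small rotation, arXiv:1403.4695.

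\bibitem{BO} H. Brezis and L. Oswald, Remarks on sublinear elliptic equations, \emph{Nonlinear Anal.} \textbf{10} (1986), 55--64.

\bibitem{DPS} F. Dalfovo, L. Pitaevskii and S. Stringari, Order parameter at the boundary of a trapped Bose gas, \emph{Phys. Rev. A} \textbf{54} (1996), 4213--4217.

\bibitem{DH} M. Duits and D. Holcomb, A double scaling limit for the d-PII equation with boundary conditions, arXiv:2304.02918.

\bibitem{FIKN} A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov, \emph{Painlev\'e Transcendents: The Riemann--Hilbert Approach}, Amer. Math. Soc., Providence, 2006.

\bibitem{G} C. Gallo, Expansion of the energy of the ground state of the Gross--Pitaevskii equation in the Thomas--Fermi limit, arXiv:1205.2975.

\bibitem{GP} C. Gallo and D. Pelinovsky, On the Thomas--Fermi ground state in a harmonic potential, \emph{Asymptot. Anal.} \textbf{73} (2011), 53--96.

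\bibitem{GKSV} R. Goh, T. J. Kaper, A. Scheel and T. Vo, Fronts in the wake of a parameter ramp: slow passage through pitchfork and fold bifurcations, arXiv:2212.09131.

\bibitem{HM} S. P. Hastings and J. B. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, \emph{Arch. Ration. Mech. Anal.} \textbf{73} (1980), 31--51.

\bibitem{IM} R. Ignat and V. Millot, The critical velocity for vortex existence in a two-dimensional rotating Bose--Einstein condensate, \emph{J. Funct. Anal.} \textbf{233} (2006), 260--306.

\bibitem{KS} G. Karali and C. Sourdis, The ground state of a Gross--Pitaevskii energy with general potential in the Thomas--Fermi limit, \emph{Arch. Ration. Mech. Anal.} \textbf{217} (2015), 439--523. We refer to the version arXiv:1205.5997.

\bibitem{LSY} E. H. Lieb, R. Seiringer and J. Yngvason, Bosons in a trap: a rigorous derivation of the Gross--Pitaevskii energy functional, \emph{Phys. Rev. A} \textbf{61} (2000), 043602.

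\bibitem{WK} D. Witthaut and H. J. Korsch, Uniform semiclassical approximations of the nonlinear Schr\"odinger equation by a Painlev\'e mapping, arXiv:quant-ph/0608099.

\end{thebibliography}

\end{document}
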